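\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{rem}[theo]{\indent Remark}
\newtheorem{defin}[theo]{\indent Definition}
\newtheorem{ex}[theo]{\indent Example}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\bullet$\vspace{0.25cm}}
\def\RR{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\tP{\widetilde{\mathbb{P}}}
\def\tE{\widetilde{\mathbb{E}}}
\def\1{\mathbf{1}}
\def\zz{\mathsf{z}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\begin{document}

\title{Exact deviation bounds for centered additive functionals of general Harris recurrent processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be any Harris recurrent strong Markov process and let $A_t=\int_0^tf(X_s)ds$, where $f$ is a charge with positive asymptotic variance. We prove that for large $t$ and all $0<r\le\varepsilon t$,
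$$\frac{c}{1+I(t,r)}\,e^{-I(t,r)}\le \P_x(A_t\ge r)\le C\,e^{-I(t,r)},$$
where $I$ is the Chernoff exponent, and that neither prefactor can be improved. For $r=o(t)$ we identify $I$ asymptotically in terms of the variance and the resolvent. No transition density, ergodicity or regular variation is assumed. We also obtain a Bernstein inequality, uniform in $f$ and in the starting point, with the optimal leading constant. For positive recurrent and for regular null-recurrent processes we find an asymptotic equivalent of the probability itself in the whole zone of moderate deviations.
\end{abstract}

{\it Key words}: Harris recurrence, null recurrence, special functions, Nummelin splitting, Bernstein inequality, exact moderate deviations.

{\it MSC 2020}: 60J55, 60F10, 60E15, 60J25

\section{Introduction}
Let $X$ be a Harris recurrent strong Markov process on a Polish space, with invariant measure $\mu$ of finite or infinite mass. Its integrable additive functionals grow like a function $v(t)$, called the deterministic equivalent (Chen \cite{chen99}, L\"ocherbach and Loukianova \cite{ll08}). If $f$ is a charge, that is, $|f|$ is special and $\mu(f)=0$, then the natural scale for
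$$A_t=\int_0^tf(X_s)ds$$
is $\sqrt{v(t)}$. Weak limit theorems on this scale concern the {\it regular} case, where $v$ varies regularly, see H\"opfner and L\"ocherbach \cite{hl}.

Deviation inequalities need no regularity. For processes having transition densities and for bounded charges, L\"ocherbach and Loukianova \cite{ll} proved that
\begin{equation}\label{old}
\P_\pi\big(|A_t|\ge v(t)^{\frac12+\eta}x\big)\le C_1\exp\big(-C_2\,v(t)^\eta(x^2\wedge x)\big)+\mbox{remainder},\qquad 0<\eta\le\tfrac12 .
\end{equation}
They obtained the speed $t^{2\eta}$ in the positive recurrent case and an intermediate speed in the regular case. The constant $C_2$ involves a norm of $f$ rather than its variance, and no lower bound is given.

The aim of this paper is to find the true size of these probabilities for every Harris process. Let $\sigma^2=\lim \E_\pi A_t^2/v(t)>0$, and let $\hat v(q)$ be the resolvent counterpart of $v$. We show that whenever $\sqrt{v(t)}\ll r\ll t$,
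\begin{equation}\label{new}
-\log\P_\pi(A_t\ge r)\ \sim\ \sup_{0<q\le1}\Big(r\sqrt{\frac{2}{\sigma^2\hat v(q)}}-qt\Big).
\end{equation}
The upper bound for the probability takes the form of a Bernstein inequality valid for all $t$ and $r$. Our main result is much finer than (\ref{new}). If $I=I(t,r)$ is the Chernoff exponent, then for large $t$ and all $0<r\le\varepsilon t$,
\begin{equation}\label{new2}
I-C\le-\log\P_\pi(A_t\ge r)\le I+\log(1+I)+C .
\end{equation}
There is a single process for which both ends are attained, up to constants, along sequences with $I\to\infty$. For regular processes of index $0<\alpha\le1$ the gap closes: we prove that $\P_\pi(A_t\ge r)\sim e^{-I}/\sqrt{4\pi\alpha I}$ in the moderate zone.

We use regeneration. The cycles are only one-dependent (Sigman \cite{sigman}), and in continuous time even wide-sense regeneration may fail (Qu and Glynn \cite{qg}). Separating odd and even cycles, or estimating their number separately as in \cite{ll}, loses constants in the exponent. We arrange instead that consecutive excursions interact only through a piece of path of bounded size. Their joint Laplace transform is then governed by an operator close to rank one. The main difficulty is the lower bound, since without regularity no central limit theorem is available under the tilted law. We replace it by an argument with a sliding window of excursions.

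Let us mention the closest earlier work. For chains, and under regular variation, moderate deviation principles were proved by Chen \cite{chen01} and by Chen and Guillin \cite{cg}. These are statements on the logarithmic scale. Bernstein inequalities involving the asymptotic variance are known under geometric ergodicity (Adamczak and Bednorz \cite{ab}, Lema\'nczyk \cite{lem}) or functional inequalities (Gao, Guillin and Wu \cite{ggw}; see also Zhu \cite{zhu}). All of them require positive recurrence. For renewal-reward processes, Chi \cite{chi} and Tsirelson \cite{tsi} studied uniform large and moderate deviations. Jain and Pruitt \cite{jp} showed that lower tails of subordinators have logarithmic asymptotics without any regularity, and exact asymptotics under stochastic compactness. Our results follow the same pattern. The description of exponential growth rates through cycles goes back to Ney and Nummelin \cite{nn}.

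Section 2 introduces the notation and the splitting. The results are stated in Section 3 and proved in Sections 4 to 6. Section 7 gives the examples showing optimality.

\section{Notation}
The process $X$ is strong Markov for a right-continuous filtration, has c\`adl\`ag paths in a Polish space $E$, and has a $\sigma$-finite invariant measure $\mu\neq0$. Harris recurrence means that $\mu(B)>0$ implies $\int_0^\infty1_B(X_s)ds=\infty$, $\P_x$-a.s.\ for all $x$. The letter $\pi$ denotes an initial law and $\|\cdot\|$ the supremum norm or the associated operator norm. We put
$$A_t^*=\sup_{s\le t}A_s,\qquad \theta_r=\inf\{s\ge0:A_s\ge r\}.$$

\subsection{On charges and the deterministic equivalent}
For measurable $h,\phi\ge0$ let $U_h\phi(x)=\E_x\int_0^\infty e^{-\int_0^th(X_s)ds}\phi(X_t)dt$. The following notion is due to Neveu \cite{neveu}.

\begin{defin}
A measurable function $\phi:E\to\RR_+$ is special if $U_h\phi$ is bounded for every bounded $h\ge0$ with $\mu(h)>0$. A charge is a $\mu$-integrable function $f$ such that $|f|$ is special and $\mu(f)=0$.
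\end{defin}

Fix a special function $g$ with $0<\mu(g)<\infty$, and set
$$v(t)=\sup_x\E_x\int_0^tg(X_s)ds,\qquad \hat v(q)=\sup_x\E_x\int_0^\infty e^{-qs}g(X_s)ds .$$
Both are finite, and the Markov property gives $\hat v(1/t)\le2v(t)$. We will see that a fixed initial law in place of the supremum gives equivalent functions as $t\to\infty$ and $q\to0$. We measure the size of a charge by
$$K(f)=\|f/(1+g)\|+\|U_g|f|\,\| ,$$
and always assume $0<K(f)<\infty$. Finiteness is automatic for bounded charges. For an unbounded charge it holds after replacing $g$ by $g+|f|$.

\subsection{On splitting with bounded bridges}
We use a variant of the splitting of \cite{num,sigman,ll08}. Let $H_t=\int_0^t(1+g(X_s))ds$. Let $G(x,\cdot)$ be the law under $\P_x$ of $X$ at the time when $H$ reaches an independent uniform variable on $[0,1]$. Then $G^k$ is obtained in the same way from a sum of $k$ uniform variables. Hence $\sum_{k\geq1}G^k(x,B)>0$ if and only if $\E_x\int_0^\infty1_B(X_s)ds>0$, and $G$ is $\mu$-irreducible. By the small set theorem \cite[Theorem 5.2.2]{mt} there are a set $\Gamma$ accessible from every point, an integer $L\ge1$, a number $\delta_0>0$ and a probability $\nu$ such that
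$$G^L(x,\cdot)\ge\delta_0\,\nu\qquad\mbox{for all }x\in\Gamma .$$
Accessibility of $\Gamma$ and invariance of $\mu$ imply $\mu(\Gamma)>0$.

We cut the path into successive trials. A trial starts with a {\it search}, which ends at the next point of an independent unit Poisson process at which $X\in\Gamma$. It continues with a {\it test}, which ends when $H$ has increased by a fresh sum of $L$ uniform variables. A test leading from $x$ to $y$ is declared successful, at its end, with probability $\delta_0\frac{d\nu}{dG^L(x,\cdot)}(y)$, for a jointly measurable version with values in $[0,1]$.

Let $[T_n,R_n]$ be the $n$-th successful test, and $T_0=R_0=0$. We call the path on $[T_n,R_n]$ the $n$-th {\it bridge}, and the path $\omega_n$ on $[R_{n-1},T_n]$ the $n$-th {\it excursion}. By construction,
\begin{equation}\label{bridge}
\int_{T_n}^{R_n}(1+g(X_s))ds\le L .
\end{equation}

Whatever its starting point, a test succeeds and ends in $dy$ with probability $\delta_0\nu(dy)$. So the process after $R_n$ has law $\P_\nu$ and is independent of the history up to $T_n$. In particular the excursions are independent. They have a common law $\gamma$ for $n\ge2$, and under $\P_\nu$ also for $n=1$.

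Disintegrate the law of a successful test with respect to its end point. This shows that, given all excursions, the bridges are independent, and the law of the $n$-th depends only on the end of $\omega_n$ and the start of $\omega_{n+1}$. We adjoin an independent uniform variable to each excursion, keeping the notation $\omega_n$, $\gamma$. We can then realize {\it the $n$-th bridge as a fixed measurable function of $(\omega_n,\omega_{n+1})$}, always satisfying (\ref{bridge}).

Let $(\G_t)$ be the filtration generated by $X$, the Poisson process and the variables of the trials drawn up to time $t$. The process $X$ remains strong Markov for it, and the $R_n$ are stopping times. For a time $\vartheta$ we write $\vartheta^+=\min\{R_n:R_n>\vartheta\}$. Finally, let
$$S_n=A_{T_n},\qquad N(a)=\min\{n\ge1:S_n\ge a\}.$$
Part a) below is the analogue of Proposition 4.1 of \cite{ll}.

\begin{prop}\label{kac}
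Let $K(f)\le1$ and $F=|f|+g$. There are $K_0,\kappa,C>0$, depending only on $X$ and $g$, such that for every $(\G_t)$-stopping time $\vartheta$ the following holds on $\{\vartheta<\infty\}$.

a) $\E_\pi[\int_\vartheta^{\vartheta^+}F(X_s)ds\,|\,\G_\vartheta]\le K_0$ and $\E_\pi[\exp(\kappa\int_\vartheta^{\vartheta^+}F(X_s)ds)\,|\,\G_\vartheta]\le2$.

b) If $a\ge A^*_\vartheta$ is $\G_\vartheta$-measurable and $0\le\lambda\le\kappa/4$, then
$$\E_\pi[e^{\lambda S_{N(a)}};N(a)<\infty\,|\,\G_\vartheta]\le Ce^{\lambda a}.$$
\end{prop}

\begin{proof}
a) Insert $1=e^{-\int_0^tg(X_u)du}+\int_0^tg(X_s)e^{-\int_s^tg(X_u)du}ds$ in the definition of $U_{1_\Gamma}|f|$. This gives $\|U_{1_\Gamma}|f|\|\le(1+\|U_{1_\Gamma}g\|)\|U_g|f|\|\le C$. A search, or the remainder of one, contributes at most $\|U_{1_\Gamma}F\|$ to the mean. A test contributes at most $2L$, and each new test succeeds with probability $\delta_0$. The mean is thus at most $2L+(\|U_{1_\Gamma}F\|+2L)/\delta_0\le K_0$. Since $s^+=\vartheta^+$ for $\vartheta\le s<\vartheta^+$,
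$$\Big(\int_\vartheta^{\vartheta^+}F(X_s)ds\Big)^k=k\int_\vartheta^{\vartheta^+}F(X_s)\Big(\int_s^{s^+}F(X_u)du\Big)^{k-1}ds .$$
By induction the $k$-th conditional moment is at most $k!K_0^k$. Take $\kappa=1/(2K_0)$.

b) Let $j>0$ and let $\vartheta_1$ be the first time after $\vartheta$ at which $A=a+j/2$. If $S_{N(a)}>a+j$, then $\vartheta_1^+=R_n$ for some $1\le n\le N(a)$, and $S_n\notin[a,a+j]$. Hence $\int_{\vartheta_1}^{\vartheta_1^+}|f(X_s)|ds\ge j/2-L$. By a), this has conditional probability at most $Ce^{-\kappa j/2}$.
\end{proof}

\section{The deviation inequalities}
Proposition \ref{var} below shows that
$$\sigma^2=\lim_{t\to\infty}\E_\pi A_t^2/v(t)$$
exists and does not depend on $\pi$. We write $V(q)=\sigma^2\hat v(q)$.

\begin{theo}\label{th1}
There is a constant $C$, depending only on $X$ and $g$, such that for every charge $f$, with $K=K(f)$, every $\pi$ and all $t,r,q>0$,
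\begin{equation}\label{bern}
\P_\pi(A_t^*\ge r)\le C\exp\left(qt-\frac{r}{\sqrt{V(q)/2}+CK\log\big(e+V(q)/K^2\big)}\right).
\end{equation}
\end{theo}

The choice $q=u/t$ gives the simpler but less precise bound
$$\P_\pi\Big(A_t^*\ge Cu\big(\sigma\sqrt{v(t/u)}+K\big)\Big)\le Ce^{-u},\qquad t,u>0 .$$
Applied to $\pm f$, this single formula gives the speeds of \cite{ll} in the positive recurrent, regular and general cases, with $\sigma$ in the leading term. The term $\sqrt{V(q)/2}$ in (\ref{bern}) is optimal by the next theorem. The logarithm is needed too, see Example \ref{ex2}.

Define the convex function $\Lambda$ and the Chernoff exponent $I$ by
$$\Lambda(\lambda)=\limsup_{t\to\infty}\frac1t\log\sup_x\E_xe^{\lambda A_t},\qquad I(t,r)=\sup_{\lambda\ge0}\big(\lambda r-t\Lambda(\lambda)\big).$$
A limit {\it in the moderate zone} is a limit as $t\to\infty$, $r/\sqrt{v(t)}\to\infty$ and $r/t\to0$. Our main theorem reads as follows.

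\begin{theo}\label{th2}
Let $f$ be a charge with $\sigma>0$.

1. There are $\varepsilon,C>0$, and for each $\pi$ there are $c_\pi,t_\pi>0$, such that for all $t\ge t_\pi$ and $0<r\le\varepsilon t$,
\begin{equation}\label{main}
\frac{c_\pi}{1+I(t,r)}\,e^{-I(t,r)}\le\P_\pi(A_t\ge r)\le\P_\pi(A_t^*\ge r)\le Ce^{-I(t,r)} .
\end{equation}
The upper bound holds for all $t>0$.

2. In the moderate zone, $I(t,r)\to\infty$ and
$$-\log\P_\pi(A_t\ge r)\sim I(t,r)\sim\sup_{0<q\le1}\big(r\sqrt{2/V(q)}-qt\big).$$
\end{theo}

\begin{rem}
If $V(q)\sim V_0q^{-\alpha}$ with $0<\alpha\le1$, the exponent in item 2 is equivalent to
$$\Big(1-\frac\alpha2\Big)\Big(\frac\alpha2\Big)^{\frac{\alpha}{2-\alpha}}\Big(\frac{2r^2}{V_0t^\alpha}\Big)^{\frac1{2-\alpha}} .$$
If $V(q)\sim V_0\log(1/q)$, as for planar Brownian motion, it is equivalent to $r\sqrt{2/(V_0\log(t/r))}$.
\end{rem}

Example \ref{ex1} shows that both prefactors in (\ref{main}) are optimal. Under a weak growth condition on $\hat v$, the prefactor can be computed.

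\begin{theo}\label{th3}
Let $\sigma>0$ and suppose that for some $B>1$,
\begin{equation}\label{pi}
\liminf_{q\to0}\hat v(q)/\hat v(Bq)>1 .
\end{equation}
Let $\lambda$ attain the supremum defining $I=I(t,r)$. In the moderate zone, $\Lambda$ is eventually smooth near $\lambda$, and for every $\pi$,
$$\P_\pi(A_t\ge r)\sim\frac{r}{2t\Lambda(\lambda)}\,\frac{e^{-I}}{\sqrt{2\pi t\Lambda''(\lambda)}} .$$
If $\hat v$ varies regularly at $0$ with index $-\alpha$, $0<\alpha\le1$, this becomes
$$\P_\pi(A_t\ge r)\sim\frac{e^{-I}}{\sqrt{4\pi\alpha I}} .$$
Every positive recurrent process is covered, with $\alpha=1$.
\end{theo}

\section{Proof of Theorem \ref{th1}}
By homogeneity we take $K(f)=1$ in all proofs. In this section constants depend only on $X$ and $g$. Let $m_g=\E\int_{T_1}^{T_2}g(X_s)ds\in(0,\infty)$. We compute $v$ and $\hat v$ with $g_1=g/m_g$ in place of $g$. This multiplies $\sigma^2$ by $m_g$ and leaves $V$ unchanged.

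Write $(T_{n+1}-T_n,S_{n+1}-S_n)=(\tau,\xi)(\omega_n,\omega_{n+1})$. To include $n=0$, we add a state $\omega_0=\partial$ which is followed by an empty bridge. By (\ref{bridge}),
\begin{equation}\label{close}
0\le\tau(\omega,\omega')-\tau(\partial,\omega')\le L,\qquad|\xi(\omega,\omega')-\xi(\partial,\omega')|\le L .
\end{equation}
Let $\E_\omega$ denote integration in $\omega'$ with respect to $\gamma$, and let $\bar\xi(\omega)=\E_\omega\xi$. The ratio ergodic theorem \cite{adr} gives $A_t/\int_0^tg(X_s)ds\to\mu(f)/\mu(g)=0$ a.s. By the law of large numbers for one-dependent sequences, $\gamma(\bar\xi)=0$. Hence $|\bar\xi|\le2L$. As in \cite{lem}, we pass to the martingale
$$M_n=S_n+\bar\xi(\omega_n),\quad n\ge1,\qquad\mbox{with increments}\quad d(\omega,\omega')=\xi(\omega,\omega')+\bar\xi(\omega')-\bar\xi(\omega).$$
We have $\E_\omega d=0$ and $\E_\omega d^2\le C$.

\begin{prop}\label{var}
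For every $\pi$, $|\E_\pi A_t|\le C$ and $\E_\pi A_t^2/v(t)\to\sigma^2=\int\E_\omega d^2\,\gamma(d\omega)\le C$.
\end{prop}

\begin{proof}
Let $v_\pi(t)=\E_\pi\int_0^tg_1(X_s)ds$. The index $N=\min\{n:T_n>t\}$ is an integrable stopping time of $(\omega_n)$. For bounded $\phi$, Wald's identity gives $\E_\pi\sum_{n=1}^{N-1}\phi(\omega_n)=\gamma(\phi)\E_\pi N+O(\|\phi\|)$. Apply this to the conditional means of $\int_{T_n}^{T_{n+1}}g_1(X_s)ds$ and of $d^2$. With $\sigma^2$ denoting the integral in the statement, we get
$$\E_\pi\int_0^{T_N}g_1(X_s)ds=\E_\pi N+O(1),\qquad\E_\pi M_N^2=\sigma^2\E_\pi N+O(1),\qquad\E_\pi M_N=O(1).$$
Since $T_N\le(t^+)^+$, Proposition \ref{kac} bounds $\int_t^{T_N}F(X_s)ds$ in $L^2$. So $\E_\pi A_t=O(1)$ and $(\E_\pi A_t^2)^{1/2}=\sigma\sqrt{v_\pi(t)}+O(1)$. Finally $v_\pi\sim v$, because $v_\nu(t)\to\infty$ and, for $a\le t$,
$$\P_\pi(T_1+L\le a)\,\big(v_\nu(t)-v(a)\big)\le v_\pi(t)\le v(t)\le C+v_\nu(t).$$
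\end{proof}

Let $\Phi(q)=1-\E e^{-q(T_2-T_1)}$. For small complex $\lambda$ and $\Re q\ge0$, define operators on bounded functions by
$$Q\phi(\omega)=Q_{\lambda,q}\phi(\omega)=\E_\omega[e^{\lambda d-q\tau}\phi(\omega')],\qquad D\phi=Q\phi-\gamma(\phi).$$
By (\ref{close}) they are norm continuous in $(\lambda,q)$, and analytic for $\Re q>0$. When $\|D\|\le1/10$, put
$$h=(1-D)^{-1}\1,\qquad\Delta(\lambda,q)=\gamma(h)-1=\sum_{n\ge1}\gamma(D^n\1).$$
Then
\begin{equation}\label{eigen}
|h-1|\le1/9,\qquad Qh=h+\Delta .
\end{equation}
The following expansion carries the exact constants.

\begin{prop}\label{exp}
There is $c_0>0$ with the following property. Let $\Phi(|q|)\le\varphi\le c_0$, $\varphi>0$, $\ell=\log(e+\sigma^2/\varphi)$ and $|\lambda|\ell\le c_0$. Put $\epsilon=|\lambda|\ell+\varphi$ and $\Sigma=\sigma^2|\lambda|^2+\varphi$. Then $\|D\|\le C\epsilon\le1/10$ and
$$|\Delta(\lambda,q)-\sigma^2\lambda^2/2+\Phi(q)|\le C\epsilon\Sigma .$$
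\end{prop}

\begin{proof}
Let $\eta(\omega')$ be $3L$ plus the supremum of $|A|$ along the excursion $\omega'$, so that $|d|\le\eta$. Under $\P_\nu$, let $\vartheta$ be the first time at which $|A|=2K_0+4L+1$. On $\{\vartheta<R_1\}$, with conditional probability at least $1/2$, we have $|A_{R_1}|\ge4L+1$, and then $|d(\omega,\omega_1)|\ge1$ for all $\omega$. Hence $\P_\nu(\vartheta<R_1)\le2\sigma^2$. Proposition \ref{kac} at time $\vartheta$ now gives $\gamma(\eta>y)\le C\sigma^2e^{-\kappa y}$ for $y\ge C$. So, for a suitable $C_1$,
\begin{equation}\label{trunc}
\int_{\{\eta>C_1\ell\}}e^{\kappa\eta/2}d\gamma\le C\varphi .
\end{equation}

Take $c_0\le\min(\kappa/4,\Phi(1))$. Then $|q|\le1$, and $|q|\le C\varphi$ by concavity of $\Phi$. Put $k=1-e^{-q\tau}$. We have $|k|\le2$ and $|k|\le C(1-e^{-|q|\tau})$, so (\ref{close}) gives $\E_\omega|k|\le C\varphi$. Splitting according to whether $\eta\le C_1\ell$, and using (\ref{trunc}), we get for bounded $\phi$
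\begin{align*}
\E_\omega|(e^{\lambda d}-1)\phi|&\le C|\lambda|\big(\ell\,\E_\omega|\phi|+\varphi\|\phi\|\big),\\
\E_\omega|e^{\lambda d}-1-\lambda d-\lambda^2d^2/2|&\le C|\lambda|^3\big(\ell\,\E_\omega d^2+\varphi\big).
\end{align*}
The kernel of $D$ is $(e^{\lambda d}-1)(1-k)-k$. Therefore
\begin{equation}\label{Dphi}
\|D\phi\|\le C|\lambda|\ell\,\gamma(|\phi|)+C\varphi\|\phi\|,
\end{equation}
and
$$D\1(\omega)=\tfrac12\lambda^2\E_\omega d^2-\E_\omega k+O\big(|\lambda|\ell\,(|\lambda|^2\E_\omega d^2+\varphi)\big).$$
It follows that $\|D\|\le C\epsilon$, that $\gamma(D\1)=\sigma^2\lambda^2/2-\Phi(q)+O(\epsilon\Sigma)$, and that $\gamma(|D\1|)\le C\Sigma$. By (\ref{Dphi}), $\|D^2\1\|\le C\epsilon\Sigma$. For small $c_0$, all further terms of the series defining $\Delta$ add up to at most $C\epsilon\Sigma$.
\end{proof}

\begin{prop}\label{upper}
Let $0\le\lambda\le\kappa/4$, $q\ge0$, $\|D\|\le1/10$ and $\Delta(\lambda,q)\le0$. Then for all $\pi$, $t\ge0$ and $r\in\RR$,
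$$\P_\pi(\theta_r\le t)\le Ce^{qt-\lambda r}.$$
\end{prop}

\begin{proof}
By (\ref{eigen}), $e^{\lambda M_n-qT_n}h(\omega_n)$, $n\ge1$, is a positive supermartingale of mean at most $C$. Let $\rho(a)$ be the first $R_n$, $n\ge0$, with $A_{R_n}\ge a$. The maximal inequality gives $\P_\pi(\rho(a)\le t)\le Ce^{qt-\lambda a}$ for $a>0$, and this is trivial for $a\le0$.

On $\{\theta_r\le t\}$ let $j\ge0$ be the least integer with $\rho(r-j-1)\le\theta_r$. Suppose $j\ge1$, and let $\vartheta_j$ be the first time after $\rho(r-j-1)$ at which $A\ge r-j/2$. Since $\rho(r-j)>\theta_r$, we have $A_{\vartheta_j}=r-j/2$, and either $\vartheta_j^+>\theta_r$ or $A_{\vartheta_j^+}<r-j$. In both cases $\int_{\vartheta_j}^{\vartheta_j^+}|f(X_s)|ds\ge j/2$. By Proposition \ref{kac},
$$\P_\pi(\theta_r\le t)\le\sum_{j\ge0}Ce^{qt-\lambda(r-j-1)}\cdot2e^{-\kappa j/2}\le Ce^{qt-\lambda r}.$$
\end{proof}

We also need a formula for Laplace transforms in time. For $\phi=g_1$ or $\phi=1$, let
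$$b(\omega)=\E\Big[\int_{T_1}^{T_2}e^{\lambda(A_s-M_1)-q(s-T_1)}\phi(X_s)ds\ \Big|\ \omega_1=\omega\Big].$$
Cutting time at the $T_n$ gives
\begin{equation}\label{lap}
\E_\pi\int_0^\infty e^{\lambda A_s-qs}\phi(X_s)ds=\E_\pi\int_0^{T_1}e^{\lambda A_s-qs}\phi(X_s)ds+\E_\pi\Big[e^{\lambda M_1-qT_1}\sum_{n\ge0}Q^nb(\omega_1)\Big].
\end{equation}
For real parameters this holds in $[0,\infty]$. If $\Re q>0$ and $\Delta(\Re\lambda,\Re q)<0$, everything converges absolutely by (\ref{eigen}). Solving $(1-Q)y=b$ then gives
\begin{equation}\label{lap2}
\sum_{n\ge0}Q^nb=\tilde b-\frac{\gamma(\tilde b)}{\Delta(\lambda,q)}\,h,\qquad\tilde b=(1-D)^{-1}b .
\end{equation}

\begin{proof}{\bf of Theorem \ref{th1}}
Let $q>0$ be small and $\varphi=\Phi(q)$. Take first $\lambda=0$ and $\phi=g_1$. Then $\|D\|\le C\varphi$, $\Delta=-\varphi+O(\varphi^2)$ and $\|b\|\le C$. By Cauchy--Schwarz, $\gamma(b)=1+O(\sqrt\varphi)$. Thus (\ref{lap}) equals $\varphi^{-1}(\E_\pi e^{-qT_1}+O(\sqrt\varphi))$. As $\E_\nu e^{-qT_1}\ge1-\varphi$, we obtain
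\begin{equation}\label{vhat}
\sqrt{\hat v(q)}=\Phi(q)^{-1/2}+O(1).
\end{equation}

Now let $C_2$ be large, suppose $\varphi\le1/C_2$, and define $\lambda$ by
$$1/\lambda=\sigma/\sqrt{2\varphi}+C_2\ell .$$
Then $\lambda\ell\le1/C_2$ and $\sigma^2\lambda^2/2=\varphi(1-C_2\lambda\ell)^2\le\varphi(1-C_2\lambda\ell)$. Moreover $\varphi/\lambda\le\sigma+\ell\le C\ell$, with $C$ independent of $C_2$. Proposition \ref{exp} gives $\Delta(\lambda,q)\le(C-C_2)\lambda\ell\varphi\le0$. By (\ref{vhat}) and $\sigma\le C$,
$$1/\lambda\le\sqrt{V(q)/2}+C\log(e+V(q)).$$
So Proposition \ref{upper} proves (\ref{bern}) for $q\le q_*$, where $\Phi(q_*)=1/C_2$. For $q>q_*$, use the bound at $q_*$ and enlarge $C$.
\end{proof}

\section{Proof of Theorem \ref{th2}}
From now on $\sigma>0$, and constants may depend on $f$. Taking $\varphi=|\lambda|^2+\Phi(|q|)$ in Proposition \ref{exp}, we get, as $(\lambda,q)\to0$,
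\begin{equation}\label{exp2}
\Delta(\lambda,q)=\sigma^2\lambda^2/2-\Phi(q)+o\big(|\lambda|^2+\Phi(|q|)\big).
\end{equation}

\begin{prop}\label{root}
There are $\lambda_0,q_1>0$ such that for $0\le\lambda\le\lambda_0$, $\Lambda(\lambda)$ is the only zero of $\Delta(\lambda,\cdot)$ in $[0,q_1]$, and $\Delta(\lambda,\cdot)<0$ to its right. It is also the abscissa of convergence of $\int_0^\infty e^{-qt}\E_\pi e^{\lambda A_t}dt$, for every $\pi$. On $[0,\lambda_0]$, $\Lambda$ is continuous and strictly increasing, and its inverse $\psi$ satisfies
\begin{equation}\label{psi}
\psi(q)\sim\sqrt{2\Phi(q)}/\sigma\sim\sqrt{2/V(q)}\qquad\mbox{as }q\to0 .
\end{equation}
\end{prop}

\begin{proof}
Fix a small $q_1$. For small $\lambda>0$, (\ref{exp2}) gives $\Delta(\lambda,0)>0>\Delta(\lambda,q_1)$. By (\ref{eigen}), the spectral radius of $Q$ minus one has the sign of $\Delta$. If $Q_{\lambda,q}h=h$ and $q'>q$, then $Q_{\lambda,q'}h\le(1-c)h$ for some $c>0$, by (\ref{close}) and because excursions have positive duration. So $\Delta(\lambda,q')<0$. The zero $q(\lambda)$ is therefore unique, hence continuous in $\lambda$, and $q(0)=0$.

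Proposition \ref{upper} gives $\sup_x\E_xe^{\lambda'A_t}\le C_{\lambda,\lambda'}e^{q(\lambda)t}$ for $0\le\lambda'<\lambda$. By continuity, $\Lambda(\lambda)\le q(\lambda)$. Conversely, for $q=q(\lambda)$ and $\phi=1$ we have $b\ge ch$, so (\ref{lap}) is infinite. This identifies both $\Lambda(\lambda)$ and the abscissa with $q(\lambda)$. Strict monotonicity follows from convexity and positivity. Finally (\ref{psi}) follows from (\ref{exp2}) and (\ref{vhat}).
\end{proof}

We decrease $\lambda_0$ below whenever needed, and put $q_0=\Lambda(\lambda_0)$, $\varepsilon=q_0/(2\lambda_0)$. By convexity,
\begin{equation}\label{I0}
I(t,r)=\max_{0\le\lambda\le\lambda_0}(\lambda r-t\Lambda(\lambda))=\max_{0\le q\le q_0}(r\psi(q)-qt)\qquad\mbox{for }r\le2\varepsilon t .
\end{equation}
The upper bound in (\ref{main}) thus follows from Proposition \ref{upper}.

For the lower bound we will use that
\begin{equation}\label{subg}
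\P_\nu(\theta_a<R_n)\le C\exp(-za+Cz^2n),\qquad0\le z\le6\lambda_0 .
\end{equation}
Indeed $\Delta(z,0)\le Cz^2$, so $e^{zM_n-Cz^2n}h(\omega_n)$, with $h$ taken at $(z,0)$, is a supermartingale for large $C$. On $\{\theta_a<R_n\}$ we have $\max_{1\le i\le n}S_i\ge a-2K_0-L$ with conditional probability at least $1/2$. The maximal inequality gives (\ref{subg}).

The next proposition is the core of the paper.

\begin{prop}\label{lower}
There are $c,t_0>0$ such that for $t\ge t_0$ and $0<r\le\frac32\varepsilon t$, with $I=I(t,r)$,
$$\P_\nu(\theta_{r-6L}\le t+3L)\ge\frac{c}{1+I}\,e^{-I}.$$
\end{prop}

\begin{proof}
Write $\P=\P_\nu$, $N=N(r)$ and $\F=\{N<\infty,\ T_N\le t\}\subset\{\theta_r\le t\}$. We may assume $\P(\F)<1/2$.

{\it Step 1. Tilting so that $t$ is a median.} For $0<\lambda\le\lambda_0$ and $q=\Lambda(\lambda)$, let $\tP$ be the law under which $(\omega_n)$ is the Markov chain started at $\partial$ with kernel $e^{\lambda d-q\tau}h(\omega')h(\omega)^{-1}\gamma(d\omega')$. For small $\lambda_0$, (\ref{close}) and (\ref{eigen}) imply the following two facts.
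\begin{itemize}
\item[(i)] The density of $\tP$ with respect to $\P$ on $\sigma(\omega_1,\dots,\omega_n)$ lies between $\frac12$ and $2$ times $e^{\lambda S_n-qT_n}$. The same holds at a stopping time, where it is finite.
\item[(ii)] Under $\tP$, the conditional law of $(\omega_{n+1},\omega_{n+2},\dots)$ given $\omega_1,\dots,\omega_n$ lies between $\frac12\tP$ and $2\tP$.
\end{itemize}
By (\ref{exp2}), $\Delta(\lambda/2,q)\le-c\lambda^2$. With (i) and (\ref{eigen}) this gives, for all real $a$,
\begin{equation}\label{drift}
\tP(S_n<a)\le2e^{\lambda a/2}\,\E e^{\lambda S_n/2-qT_n}\le Ce^{\lambda a/2-c\lambda^2n}.
\end{equation}
In particular all $N(a)$ are finite $\tP$-a.s. By (i) and Proposition \ref{kac} b),
\begin{equation}\label{Fc}
\tP(\F^c)\le Ce^{\lambda r-qt},\qquad\tP(\F)\le Ce^{\lambda r}\,\P(\theta_r\le t).
\end{equation}
For large $t_0$, the first bound shows that $\tP(\F)\ge1/2$ at $\lambda=\lambda_0$. Moreover $\tP(\F)$ is continuous in $\lambda\in[0,\lambda_0]$, since the densities on $\F$ are dominated by $2e^{\lambda_0S_N}$. {\it We fix $\lambda>0$ such that $\tP(\F)=1/2$.}

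Then (\ref{Fc}) gives $qt\le\lambda r+C$. Also $\Lambda(\lambda/2)\le q/3$ for small $\lambda_0$, because $\Phi(\Lambda(\lambda/2))\sim\Phi(q)/4$ whereas $\Phi(q/3)\ge\Phi(q)/3$. Consequently
\begin{equation}\label{lr}
I\ge\lambda r-qt,\qquad I\ge\lambda r/2-qt/3\ge\lambda r/6-C .
\end{equation}
If $\lambda r$ is at most a given constant, the second bound in (\ref{Fc}) already proves the proposition. So we assume that $\lambda r$ is large.

{\it Step 2. Sliding the window.} Let $m=\lceil\lambda^{-2}\rceil$. Let $\F_j$ be the event that the shifted sequence $(\omega_{jm+1},\omega_{jm+2},\dots)$ belongs to $\F$. By (\ref{drift}) there is an integer $n_1\le C\lambda r$ with $\tP(N>n_1m)\le1/4$. The event $\F\cap\{N\le n_1m\}$ depends only on the first $n_1m$ excursions and has probability at least $1/4$. Using (ii) twice,
$$\frac1{16}\le\tP(\F_0\setminus\F_{n_1})\le\sum_{j<n_1}\tP(\F_j\setminus\F_{j+1})\le2n_1\,\tP(\F_0\setminus\F_1).$$
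Put $Y=A^*_{T_m}$ and $N'=N(r+Y+L)$. This is a stopping time of $(\omega_n)$, with $N'>m$ and $N'\ge N$. Since $S_{N'}-A_{R_m}\ge r$, we have $T_{N'}>t$ outside $\F_1$. Apply (i) at $N'$, and then Proposition \ref{kac} b) at $\vartheta=\theta_r\vee R_m$:
$$\tP(\F_0\setminus\F_1)\le\tP(T_N\le t<T_{N'})\le2e^{-qt}\E[e^{\lambda S_{N'}};\theta_r\le t,N'<\infty]\le Ce^{\lambda r-qt}\E[e^{\lambda Y};\theta_r\le t].$$
Hence, for a constant $c_1>0$,
\begin{equation}\label{weighted}
\E[e^{\lambda Y};\theta_r\le t]\ge3c_1p,\qquad\mbox{where }p=\frac{e^{qt-\lambda r}}{\lambda r}.
\end{equation}

{\it Step 3. Removing the weight.} H\"older's inequality would lose too much here, so we average the weight over many blocks. Call $(\omega_{(j-1)m+1},\dots,\omega_{jm})$ the $j$-th block. Then $Z_1=e^{\lambda Y}$ is a function of the first block. Let $Z_j$ be the same function of the $j$-th block. By (\ref{subg}) with $z=6\lambda$, $\E Z_1^3\le C$. Hence $\tE Z_1^2\le C$ by (i).

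Let $n_2=\lceil c_2\lambda r\rceil$ and $R=R_{n_2m}$. For a small constant $c_2$, (\ref{subg}) gives $\P(\theta_r<R)\le Ce^{-4\lambda r}$. As $\lambda r$ is large, $\E[Z_1;\theta_r<R]\le Ce^{-2\lambda r}\le c_1p$. Consider the events
$$\mathcal E=\{A_s\ge r\mbox{ for some }s\in[R,t]\},\qquad\mathcal E'=\{A_s\ge r-6L\mbox{ for some }s\in[R,t+3L]\}.$$
By (\ref{weighted}), $\E[Z_1;\mathcal E]\ge2c_1p$.

Exchanging blocks $1$ and $j\le n_2$ preserves the product measure $\P$ and alters at most three bridges. It changes $R$ by at most $3L$ and $A_R$ by at most $6L$, and it leaves the path after $R$ unchanged. So $\E[Z_1;\mathcal E]\le\E[Z_j;\mathcal E']$. With $\bar Z=n_2^{-1}\sum_{j\le n_2}Z_j$, we get for every $B>0$
\begin{equation}\label{avg}
2c_1p\le\E[\bar Z;\mathcal E']\le B\,\P(\mathcal E')+\E[(\bar Z-B)_+;\mathcal E'] .
\end{equation}
The strong Markov property at $R$, Proposition \ref{upper} and (i) bound the last term by
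$$Ce^{qt-\lambda r}\,\E\big[(\bar Z-B)_+e^{\lambda A_R-qR}\big]\le Ce^{qt-\lambda r}\,\tE(\bar Z-B)_+ .$$
By (ii), under $\tP$ the $Z_j$ have bounded conditional second moments given the preceding blocks. So $\bar Z\le C_3+Z'$, where $Z'$ is an average of martingale differences and $\tE Z'^2\le C/n_2$. For $B>C_3$ this yields $\tE(\bar Z-B)_+\le C/(n_2(B-C_3))$. For a large constant $B$, the last term in (\ref{avg}) is therefore at most $c_1p$. Thus $\P(\mathcal E')\ge c_1p/B$, and (\ref{lr}) finishes the proof.
\end{proof}

To pass from $A_t^*$ to $A_t$ we need one more fact.

\begin{prop}\label{pos}
There are $b_0,c>0$ such that $\P_x(A_s\ge-b_0)\ge c$ for all $x$ and $s$.
\end{prop}

\begin{proof}
Theorem \ref{th1} for $\pm f$, with $q=1/s$, gives $\E_\nu A_s^4\le Cv(s)^2$ for large $s$. By H\"older's inequality and Proposition \ref{var}, $\E_\nu|A_s|\ge c\sqrt{v(s)}$ while $|\E_\nu A_s|\le C$. So $\E_\nu(A_s)_+\ge c\sqrt{v(s)}$, and Cauchy--Schwarz gives $\P_\nu(A_s>0)\ge c$ for large $s$. Using Markov's inequality for the other $s$, we get $\inf_s\P_\nu(A_s\ge-C)>0$.

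Under $\P_x$, let $X'$ be the process after $R_1$, with functional $A'$. It has law $\P_\nu$ and is independent of $s'=(s-T_1)_+$. Moreover
$$|A_s-A'_{s'}|\le\int_0^{R_1}|f(X_u)|du+\int_{(s'-L)_+}^{s'}|f(X'_u)|du ,$$
and the mean of the right side is bounded uniformly in $x$ and $s$. Take $b_0$ large.
\end{proof}

\begin{proof}{\bf of Theorem \ref{th2}}
1. Only the lower bound remains. Choose $a_\pi$ with $\P_\pi(T_1\le a_\pi,\ S_1\ge-4K_0)\ge1/2$. Put $t'=t-a_\pi-4L$ and $r'=r+b_0+4K_0+7L$. By Proposition \ref{pos}, and since the process after $R_1$ is independent of $\omega_1$,
$$\P_\pi(A_t\ge r)\ge c\,\P_\pi(\theta_{r+b_0}\le t)\ge\frac c2\,\P_\nu(\theta_{r'-6L}\le t'+3L).$$
For large $t$, Proposition \ref{lower} applies to $(t',r')$. By (\ref{I0}), $I(t',r')\le I(t,r)+\lambda_0(r'-r)+q_0(t-t')$. This proves (\ref{main}).

2. We have $I\ge r\psi(1/t)-1\ge cr/\sqrt{v(t)}-1\to\infty$, so the first equivalence follows from item 1. Let $J(t,r)=\sup_{q>0}(r\sqrt{2\Phi(q)}/\sigma-qt)$. In $J$, in (\ref{I0}) and in the supremum of item 2, only $q\le Cr/t\to0$ matter. By (\ref{psi}), the last two suprema lie between $J(t,r/a)$ and $J(t,ar)$, for some $a\ge1$ tending to $1$. Concavity gives $\Phi(q)\le a^2\Phi(q/a^2)$, hence $J(t,ar)\le a^2J(t,r)$ for all $r>0$. So the three quantities are equivalent.
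\end{proof}

\section{Proof of Theorem \ref{th3}}
We work along a sequence $(t,r)$ in the moderate zone, and may pass to subsequences. Let $q=\Lambda(\lambda)$. Since $I\to\infty$ we have $\lambda>0$. Since $\Lambda(\lambda)/\lambda\le r/t$, we have $\lambda\to0$.

{\it Step 1. The rescaled transform.} The Bernstein functions $z\mapsto\Phi(qz)/\Phi(q)$ are bounded by $C(1+|z|)$ on $\Re z>0$. Along a subsequence they converge locally uniformly. A pointwise limit of Bernstein functions is again one \cite[Chapter 3]{ssv}, so the limit has the form
$$\beta(z)=\beta_0+\beta_1z+\int_0^\infty(1-e^{-zx})\Pi(dx),\qquad\beta(1)=1 .$$
By (\ref{pi}) and (\ref{vhat}), $\beta$ is unbounded on $(0,\infty)$. In particular $\beta'(1)>0$. By (\ref{exp2}) and (\ref{psi}), locally uniformly in $\zeta\in\mathbb C$ and $\Re z>0$,
$$\mathcal D(\zeta,z):=-\Delta(\lambda\zeta,qz)/\Phi(q)\longrightarrow\beta(z)-\zeta^2 .$$

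Use (\ref{lap}) and (\ref{lap2}) at $(\lambda\zeta,qz)$ with $\phi=1$. We have
$$\big|qb(\omega)-z^{-1}\E_\omega(1-e^{-qz\tau})\big|\le C\,\E_\omega\big[(e^{C\lambda\eta}-1)(1\wedge q\tau)\big]\le C\lambda\Phi(q)^{3/4}=o(\Phi(q))$$
by H\"older's inequality. So $\|qb\|=O(\Phi(q))$ and $q\gamma(\tilde b)/\Phi(q)\to\beta(z)/z$. Also $h\to1$ uniformly. By dominated convergence, $\E_\pi e^{\lambda\zeta M_1-qzT_1}\to1$, and $q$ times the first term on the right of (\ref{lap}) tends to $0$. Therefore, on bounded subsets of $\{\Re\zeta=1,\ \Re z>1\}$,
\begin{equation}\label{ND}
\int_0^\infty e^{-zs}\,\E_\pi e^{\lambda\zeta A_{s/q}}ds=\frac{\mathcal N(\zeta,z)}{\mathcal D(\zeta,z)},
\end{equation}
where $\mathcal N$ is analytic and tends to $\beta(z)/z$ locally uniformly in $\zeta\in\mathbb C$, $\Re z>0$.

{\it Step 2. The pole.} For real $u,w$, the equation $\beta(1+iu)=(1+iw)^2$ forces $u=w=0$. Indeed, the real parts give $w=0$ and $\int e^{-x}(1-\cos ux)\Pi(dx)=0$. If $u\ne0$, then $\Pi$ is carried by a lattice, hence finite, and the imaginary parts give $\beta_1=0$. Then $\beta$ would be bounded.

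By Rouch\'e's theorem, for $\zeta$ in a fixed neighborhood of $1$, $\mathcal D(\zeta,\cdot)$ has exactly one zero $\zz(\zeta)$ in a fixed small disc around $1$. This zero is simple and analytic in $\zeta$, and it converges, with its derivatives, to $\zz_\infty(\zeta)=\beta^{-1}(\zeta^2)$. Since $\beta$ is concave,
$$\zz_\infty''(1)\ge\zz'_\infty(1)=2/\beta'(1)>0 .$$
The residue $a(\zeta)$ of $\mathcal N/\mathcal D$ at $\zz(\zeta)$ converges uniformly near $1$, and $a(1)\to1/\beta'(1)=\zz_\infty'(1)/2$.

For real $\zeta$ the zero is real, by uniqueness. So $\zz(\zeta)=\Lambda(\lambda\zeta)/q$ by Proposition \ref{root}. Hence $\Lambda$ is smooth near $\lambda$ and $t\Lambda'(\lambda)=r$. With $s_0=qt$,
\begin{equation}\label{zder}
\zz(1)=1,\qquad s_0\zz'(1)=\lambda r,\qquad s_0\zz''(1)=\lambda^2t\Lambda''(\lambda),\qquad I=s_0(\zz'(1)-1).
\end{equation}
In particular $s_0\to\infty$. By Taylor's formula there are fixed $c,w_0>0$ with $\Re\,\zz(1+iw)\le1-cw^2$ for $|w|\le w_0$.

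{\it Step 3. A local limit theorem.} Consider the measure
$$\mathfrak m(dx,dy)=\sqrt{s_0}\;e^{I-x+y}\,1_{\{x>-s_0\}}dx\ \P_\pi\big(\lambda(A_{t+x/q}-r)\in dy\big).$$
We use the classical method of band-limited test functions \cite[Chapter 10]{breiman}. Fix a Schwartz function $\chi_0>0$ whose Fourier transform has compact support. Let $\chi_1,\chi_2$ be products of $\chi_0$ with characters. Write $\chi_1(x)=\int\hat\chi_1(u)e^{-iux}du$ and $\chi_2(y)=\int\hat\chi_2(w)e^{iwy}dw$. For $\zeta=1+iw$ put
$$\mathcal R(\zeta,z)=\frac{\mathcal N(\zeta,z)}{\mathcal D(\zeta,z)}-1_{\{|w|\le w_0\}}\frac{a(\zeta)}{z-\zz(\zeta)} .$$
Let $u,w$ range over a compact set. By Step 2 and the maximum principle, $\mathcal R(\zeta,\cdot)$ is analytic and uniformly bounded on a disc of fixed radius around $1+iu$. For small $\epsilon>0$, (\ref{ND}) and an integration by parts give, uniformly in $\epsilon$ and $w$,
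\begin{multline*}
\int_0^\infty\chi_1(s-s_0)e^{-(1+\epsilon)s}\Big(\E_\pi e^{\lambda\zeta A_{s/q}}-1_{\{|w|\le w_0\}}a(\zeta)e^{\zz(\zeta)s}\Big)ds\\
=\int\hat\chi_1(u)e^{ius_0}\mathcal R(\zeta,1+\epsilon+iu)du=O(1/s_0).
\end{multline*}
Let $\epsilon\to0$. This is justified by monotone convergence when $\chi_1=\chi_0$ and $w=0$, and then in general by domination. We obtain
$$\iint\chi_1(x)\chi_2(y)\,d\mathfrak m=\sqrt{s_0}\int_{-w_0}^{w_0}\hat\chi_2(w)a(\zeta)e^{-iw\lambda r}\int_{0}^\infty\chi_1(s-s_0)e^{(\zz(\zeta)-1)s}ds\,dw+o(1).$$
The part $s<s_0/2$ contributes $o(1)$. The rest of the inner integral is bounded by $Ce^{-cs_0w^2/2}$. Substituting $w=w'/\sqrt{s_0}$ and using (\ref{zder}), dominated convergence gives
$$\iint\chi_1(x)\chi_2(y)\,d\mathfrak m\longrightarrow c_*\int\chi_1\int\chi_2,\qquad c_*=\frac{\zz_\infty'(1)}{2\sqrt{2\pi\zz_\infty''(1)}} .$$
By L\'evy's continuity theorem applied to $\chi_0(x)\chi_0(y)\mathfrak m$, the measure $\mathfrak m$ converges vaguely to $c_*dx\,dy$. Translating $\chi_2$ does not change $|\hat\chi_2|$, so the same estimates bound $\mathfrak m([-1,1]\times[y,y+1])$ uniformly in $y$. We may therefore integrate $e^{x-y}$ over $[x_1,x_2]\times[y_0,\infty)$, for $-1\le x_1<x_2\le1$:
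\begin{equation}\label{smooth}
\sqrt{s_0}\,e^{I}\int_{x_1}^{x_2}\P_\pi(A_{t+x/q}\ge r+y_0/\lambda)\,dx\longrightarrow c_*e^{-y_0}(e^{x_2}-e^{x_1}).
\end{equation}

{\it Step 4. Removing the average in time.} For $\epsilon,\delta\in(0,1)$ let
$$\varrho=\sup_{x\in E}\P_x\Big(\sup_{s\le\epsilon/q}|A_s|\ge\delta/\lambda\Big).$$
Theorem \ref{th1} with parameter $q/\epsilon$ gives $\limsup\varrho\le C\exp(-\delta\sqrt{\beta(1/\epsilon)})$, which tends to $0$ with $\epsilon$. By the Markov property, for $0\le x\le\epsilon$,
$$(1-\varrho)\,\P_\pi(A_{t-x/q}\ge r+\delta/\lambda)\le\P_\pi(A_t\ge r)\le(1-\varrho)^{-1}\P_\pi(A_{t+x/q}\ge r-\delta/\lambda).$$
Average over $x$ and use (\ref{smooth}). Letting $\epsilon\to0$ and then $\delta\to0$ gives $\P_\pi(A_t\ge r)\sim c_*e^{-I}/\sqrt{s_0}$. By (\ref{zder}), this is the first formula of the theorem.

In the regular case $\beta(z)=z^\alpha$ and $\zz_\infty(\zeta)=\zeta^{2/\alpha}$. Then $\zz'_\infty(1)=2/\alpha$ and $s_0\zz''(1)\sim2I/\alpha$, which gives the second formula. If $\mu$ is finite, the ratio ergodic theorem gives $\E(T_2-T_1)<\infty$. So $\Phi(q)\sim q\,\E(T_2-T_1)$ and $\alpha=1$. \hfill$\bullet$

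\section{Two examples showing optimality}
In both examples the path consists of i.i.d.\ cycles, and $\P$ refers to a start at the beginning of a cycle. Now $\tau$ and $\xi$ denote the duration of a cycle and the increment of $A$ over it. A stage of deterministic duration $a$ is realized as one turn, at unit speed, around its own circle of length $a$. This makes the process strong Markov, c\`adl\`ag and Harris recurrent.

The functions $|f|$ and $g$ below are special, since their mean integrals over the rest of a cycle are bounded. Wald's identity gives $\sigma^2=\E\xi^2/\E\int_0^\tau g(X_s)ds$. By the description of $\Lambda$ as an abscissa of convergence in Proposition \ref{root}, $\lambda=\psi(q)$ solves $\E e^{\lambda\xi-q\tau}=1$ for small $q$.

\begin{ex}\label{ex1}\rm
{\it Both prefactors in (\ref{main}) are attained.} With probability $1/4$ each, a cycle is a standard exponential stay in a state $+$ or $-$, where $f=\pm1$. With probability $2^{-j-1}$, $j\ge1$, it is a stage of duration $a_j=2^{j^2}$ with $f=0$. Take $g=|f|$. Solving the cycle equation gives
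$$\psi(q)^2=(1+q)\Big(q+\frac{p(q)}{1+p(q)}\Big),\qquad p(q)=\sum_{j\ge1}2^{-j}(1-e^{-qa_j}).$$
Stop the exponential martingale at the end of the cycle containing $\theta_r$. This yields
$$\E e^{-q\theta_r}=(1+q-\psi(q))e^{-r\psi(q)}.$$
Let $p_j=2^{1-j}$ and $\lambda_j^2=p_j/(1+p_j)$. The same computation, with $q=0$ and killing, shows that $A$ reaches $r$ before any stage of index at least $j$ with probability $(1-\lambda_j)e^{-\lambda_jr}$. Put $r_j=j/\lambda_j$. We have
$$p_j(1-e^{-z})\le p(z/a_j)\le p_j(1-e^{-z}/2)+2^{1-2j}z .$$
By concavity of $p/(1+p)$ and of the square root, for $z/a_j\le q_0$,
\begin{equation}\label{exb}
j(1-e^{-z})\le r_j\psi(z/a_j)\le j\big(1-e^{-z}/8+C2^{-j}z\big).
\end{equation}

Take first $t=a_j$. By (\ref{I0}) and (\ref{exb}), $I=I(t,r_j)=j-\log j+O(1)$. To reach $r_j$ by time $t$, the process must do so before any stage of index at least $j$. So
$$\P(A_t^*\ge r_j)\le e^{-j}\le\frac{C}{1+I}\,e^{-I}.$$

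Take next $t=a_j/j$. The choice $z=\log j$ shows that $I\ge j-2$. With $q=2j/t$, (\ref{exb}) gives $\P(\theta_{r_j}\le t)\ge\E e^{-q\theta_{r_j}}-e^{-2j}\ge ce^{-j}$ for large $j$. After $\theta_{r_j}$, $A$ increases until the end of the current cycle, and its later increments are symmetric. Hence
$$\P(A_t\ge r_j)\ge\tfrac12\P(\theta_{r_j}\le t)\ge ce^{-I}.$$
In both cases $r_j/t\to0$ and $I\to\infty$.
\end{ex}

\begin{ex}\label{ex2}\rm
{\it The logarithm in (\ref{bern}) is necessary.} A cycle begins with stages $1,\dots,J$ of duration one, on which $f=-1$. After each of them a fair coin decides whether it was the last. There follow a stage of duration $4^J$ with $f=0$, and a stage of duration $2$ with $f=1$. Let $g$ be the indicator of stage $1$. Then $\xi=2-J$ and $\sigma^2=2$.

Put $k=1-e^{-q\tau}$ and $\varphi=\E k$. Summing over $J$, we find for small $q$
$$\varphi\asymp\sqrt q,\qquad\E[\xi k]\le-c\,\varphi\log(1/\varphi),\qquad V(q)/2=\hat v(q)=1/\varphi+O(1).$$
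For $\lambda=\psi(q)\sim\sqrt\varphi$, the cycle equation reads $\lambda^2=\varphi+\lambda\E[\xi k]+O(\lambda^3)$. Therefore
$$1/\psi(q)\ge\sqrt{V(q)/2}+c\log V(q).$$
A bound $\sup_x\P_x(A_t\ge r)\le Ce^{qt-r/b}$ for all $t,r$ implies $\Lambda(\lambda')\le q$ for all $0\le\lambda'<1/b$. It thus forces $b\ge1/\psi(q)$. So the logarithm cannot be replaced by a term of smaller order.
\end{ex}

\section{Final remarks}
Since no density is required, the results also apply to a Harris chain $(Y_n)$ on a Polish space, through the process $(Y_{\lfloor t\rfloor},\,t\bmod1)$.

Three limitations should be pointed out. First, the leading constants in our exponents are exact, but the secondary constants $C$ and $c_\pi$ depend on the process and are not given numerically, unlike those in \cite{ll}. Second, the lower bound is proved only for $r\le\varepsilon t$. At larger levels one meets the general theory of large deviations, where even Doeblin chains can fail to satisfy a large deviation principle \cite{bd}. Third, when (\ref{pi}) fails we determine the probability only up to the factor $1+I$. By Example \ref{ex1}, no estimate in terms of $I$ alone can do better for all Harris processes.

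\end{document}
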